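\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\actson}{\curvearrowright}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the stable orbit equivalence\\[0.5ex] of Bernoulli actions of free groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
By one direct construction, we realize the orbits of an arbitrary Bernoulli action of $\F_{k+1}$ as the orbits of $\F_2\actson[0,1]^{\F_2}$ restricted to a set of measure $1/k$. Both of Bowen's theorems on the orbit equivalence and stable orbit equivalence of Bernoulli actions of free groups follow at once. We also give a short proof of the theorem of Meesschaert, Raum and Vaes that $\Gamma\actson K^\Gamma/K$ is Bernoulli when $K$ is compact and $\Gamma$ is a free product of infinite amenable groups.
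\end{abstract}

For an infinite amenable group, the orbits of a free ergodic probability measure preserving (p.m.p.) action remember nothing about the action or the group. This is due to Dye \cite{Dy59} for $\Z$ and to Ornstein and Weiss \cite{OW80} in general. Among nonamenable groups such flexibility often fails, but Bowen found that it persists for the Bernoulli actions of free groups. Their orbit equivalence class does not depend on the base space \cite{Bo11a}, and their stable orbit equivalence class does not even depend on the rank, as long as the rank is finite and at least two \cite{Bo11b}. Meesschaert, Raum and Vaes \cite{MRV13} gave a more elementary proof of both results.

These two proofs follow the same plan. Independence of the base space is proved first, by means of a theorem on co-induced actions. Next, a Bernoulli action of $\F_2=\langle a,b\rangle$ is replaced by an orbit equivalent auxiliary action, whose points carry one of $k$ colors. Along the $b$-orbits the colors are constant in \cite{Bo11b} and cyclic in \cite{MRV13}. Finally $b$ is split, according to color, into $k$ free generators acting on a set of measure $1/k$.

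We show that the splitting can be done in the Bernoulli action itself, and that it then proves everything. We color the $b$-\emph{edges} independently and move the two ends of an edge by two different maps. Each $a$-orbit records the colors of its incoming edges as well as its outgoing ones. The two sides of a $b$-edge then share nothing but its color, and that color becomes the name of a generator. So the two sides of an edge of the new action are independent, which is all that is needed to recognize a Bernoulli action. There is no auxiliary action, no co-induction and no separate argument for changing the base space. The only substantial input is Dye's theorem, which is the rank one case of the result and underlies the earlier proofs as well.

Several ingredients are borrowed. Turning colors into generators by sliding edges along $a$-orbits is Bowen's idea \cite{Bo11b}. Obtaining the slides from ergodicity and Dye's theorem, and defining the new action on a subset of the old space, is as in \cite{MRV13}. Cutting a tree at one edge and removing leaves is the usual way of handling Markov chains on trees, and Bowen uses it for orbit equivalence in \cite[Sections 3 and 4]{Bo17}.

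In the last section we treat the other result of \cite{MRV13}, on the factors $K^\Gamma/K$. It extends an example of Ornstein and Weiss \cite{OW87}, and we deduce it from the uniqueness of the invariant measure on a compact homogeneous space.

\subsection*{Terminology and notations}

Probability spaces are standard, and subsets of positive measure carry the normalized measure. The \emph{Bernoulli action} of a countably infinite group $G$ with base $Y$ is the action $(g\cdot x)_h=x_{hg}$ on the product probability space $Y^G$. We always assume that $Y$ is not a single atom, so that this action is essentially free and ergodic. Since words act from the right to the left, we say that a reduced word \emph{ends with} its rightmost letter.

A \emph{stable orbit equivalence} between free ergodic p.m.p.\ actions on $(X,\mu)$ and $(X',\mu')$ is an isomorphism between subsets $U\subset X$ and $U'\subset X'$ of positive measure that identifies the restricted orbits. We call $\mu(U)/\mu'(U')$ its \emph{compression constant}; exchanging the two actions inverts this number. When $U=X$ and $U'=X'$, it is an \emph{orbit equivalence}.

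\subsection*{Statement of the main results}

\begin{mainthm}[Bowen \cite{Bo11a,Bo11b}]\label{thm.A}
Let $n\geq1$. Any two Bernoulli actions of $\F_n$ are orbit equivalent. If $n,m\geq2$, every Bernoulli action of $\F_n$ is stably orbit equivalent to every Bernoulli action of $\F_m$, with compression constant $(n-1)/(m-1)$.
\end{mainthm}

\begin{mainthm}[Meesschaert, Raum, Vaes \cite{MRV13}]\label{thm.B}
Let $\Lambda_1,\dots,\Lambda_n$ be countably infinite amenable groups and put $\Gamma=\Lambda_1*\dots*\Lambda_n$. Let $K$ be a nontrivial compact second countable group with its Haar probability measure, acting on $K^\Gamma$ by diagonal left translation. Then $\Gamma\actson K^\Gamma/K$ is isomorphic to a Bernoulli action, and for $\Gamma=\F_n$ the base can be taken to be $K^n$. The orbit equivalence class of $\Gamma\actson K^\Gamma/K$ depends only on $n$.
\end{mainthm}

\section{Preliminaries}

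We use three standard facts.
\begin{enumerate}
\item[(F1)] Any two ergodic p.m.p.\ actions of $\Z$ on nonatomic spaces are orbit equivalent \cite{Dy59}.
\item[(F2)] For an ergodic p.m.p.\ action of a countable group and sets $U,U'$ of equal measure, there is, up to null sets, a measure preserving Borel bijection $U\to U'$ that keeps every point in its orbit. (Go through the group elements in turn, each time matching all unmatched points of $U$ that are sent to unmatched points of $U'$. By ergodicity, the leftovers are null.)
\item[(F3)] An injective measure preserving Borel map between standard probability spaces is an isomorphism \cite[Theorem 15.1]{Ke95}.
\end{enumerate}

\begin{lemma}\label{lem.tree}
Let $(\cB_v)$ be $\sigma$-algebras in a probability space, indexed by the vertices of a tree. Suppose that for every edge, the $\cB_v$ on one side are jointly independent of the $\cB_v$ on the other side. Then $(\cB_v)$ is an independent family.
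\end{lemma}

\begin{proof}
Take events $E_v\in\cB_v$ indexed by a finite subtree with at least two vertices. A leaf $u$ is separated from the other vertices by one edge, so $\mathbb P(\bigcap_vE_v)=\mathbb P(E_u)\,\mathbb P(\bigcap_{v\neq u}E_v)$. Remove $u$ and repeat.
\end{proof}

\section{Stable orbit equivalence of Bernoulli actions}\label{sec.soe}

Throughout this section, $\F_2=\langle a,b\rangle$ acts on $X=[0,1]^{\F_2}$ by the Bernoulli action, where $[0,1]$ carries Lebesgue measure.

\begin{proposition}\label{prop.main}
Let $k\geq1$ and let $Y$ be any base space. There are a set $W\subset X$ of measure $1/k$ and an action $\F_{k+1}\actson W$, isomorphic to the Bernoulli action with base $Y$, whose orbits are the sets $\F_2\cdot x\cap W$.
\end{proposition}

\subsection*{Proof of Theorem \ref{thm.A}}

The case $n=1$ is (F1). Let $2\leq n\leq m$. By Proposition \ref{prop.main}, any given Bernoulli actions of $\F_n$ and $\F_m$ have the orbits of $\F_2\actson X$ restricted to sets $W$ and $W'$ of measures $1/(n-1)$ and $1/(m-1)$. By (F2) we may move $W'$ inside $W$, where it has relative measure $(n-1)/(m-1)$. The identity map of $W'$ is the required stable orbit equivalence. For $n=m$ it is an orbit equivalence.\qed

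\subsection*{Proof of Proposition \ref{prop.main}}

\paragraph{The construction.}
Choose $c:[0,1]\to\{1,\dots,k\}$ with all fibers of measure $1/k$. We regard $c(x_e)$ as the color of the edge $x\to b\cdot x$. The edges of color $i$ go from
$$A_i=\{x\mid c(x_e)=i\}\qquad\text{to}\qquad B_i=b\cdot A_i=\{x\mid c(x_{b^{-1}})=i\}.$$
Put $W=A_1$. Call the $a$-orbits \emph{lines}, and record the labels and the incoming colors along a line by
$$\rho:X\to L=\bigl([0,1]\times\{1,\dots,k\}\bigr)^\Z,\qquad \rho(x)_n=\bigl(x_{a^n},\,c(x_{b^{-1}a^n})\bigr).$$
This map is measure preserving and intertwines $a$ with the Bernoulli shift $S$ of $L$. Each $A_i$ and each $B_i$ is the preimage of a subset of $L$ of measure $1/k$. Write $W=\rho^{-1}(V)$.

A Borel bijection $z\mapsto S^{n(z)}z$ between two subsets of $L$ lifts to the measure preserving bijection $x\mapsto a^{n(\rho(x))}\cdot x$ between their preimages. We call such a lift a \emph{slide}. Thus a slide moves $x$ along its line by an amount that depends only on $\rho(x)$, and the inverse of a slide is a slide. By (F2) for $S$, there are slides
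$$\alpha_i:W\to A_i\qquad\text{and}\qquad\beta_i:W\to B_i\qquad(i=1,\dots,k).$$
By (F1) for the first return map of $S$ to $V$, there is an isomorphism $\varphi:V\to Y^\Z$ that carries the restricted $S$-orbits onto the shift orbits. Transport the shift of $Y^\Z$ to $V$ and lift it to a slide $\tau:W\to W$. Then $\varphi\circ\rho$ intertwines $\tau$ with the shift. Since $S$ is essentially free, the $\tau$-orbits are exactly the intersections of the lines with $W$. After discarding invariant null sets, all this holds everywhere, $\F_2$ acts freely, and every line meets $W$ in an infinite set.

Define a p.m.p.\ action $\star$ of $\F_{k+1}=\langle t,s_1,\dots,s_k\rangle$ on $W$ by
$$t\star x=\tau(x),\qquad s_i\star x=\beta_i^{-1}\bigl(b\cdot\alpha_i(x)\bigr),$$
and define
$$\Phi:W\to Y^{\F_{k+1}},\qquad\Phi(x)_g=\varphi\bigl(\rho(g\star x)\bigr)_0 .$$
The map $\Phi$ is equivariant, and
\begin{equation}\label{eq.coset}
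\bigl(\Phi(x)_{t^ng}\bigr)_{n\in\Z}=\varphi\bigl(\rho(g\star x)\bigr).
\end{equation}
We check that $\star$ has the right orbits and that $\Phi$ is injective and measure preserving. By (F3), this proves the proposition.

\paragraph{Step 1: the orbits.}
Let $O$ be an $\F_2$-orbit. We compare the Schreier graph of $a,b$ on $O$, which is a tree, with the Schreier graph of $t,s_1,\dots,s_k$ on $O\cap W$. Each line contains exactly one $t$-orbit. The $A_i$ partition $X$, so the rule
$$\bigl(w\to s_i\star w\bigr)\ \longleftrightarrow\ \bigl(\alpha_i(w)\to b\cdot\alpha_i(w)\bigr)$$
is a bijection between the $s_i$-edges, $1\leq i\leq k$, and the $b$-edges. Corresponding edges join the same two lines. Hence contracting the $t$-orbits in the second graph gives the same tree as contracting the lines in the first. As the $t$-orbits are bi-infinite paths, the second graph is itself a tree. That is, $\F_{k+1}$ acts freely and transitively on $O\cap W$.

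\paragraph{Step 2: $\Phi$ is injective.}
Write $g\star x=\omega(g,x)\cdot x$ with $\omega(g,x)\in\F_2$. If $s$ is a generator of $\F_{k+1}$ or the inverse of one, the amounts of the slides that make up $\omega(s,x)$ can be read from $\rho(x)$ and $\rho(s\star x)$. By \eqref{eq.coset}, $\Phi(x)$ determines every $\rho(g\star x)$. It therefore determines every $\omega(g,x)$, one letter of $g$ at a time. By Step 1, each $h\in\F_2$ is of the form $a^n\omega(g,x)$, and then $x_h$ is the first component of $\rho(g\star x)_n$. So $\Phi(x)$ determines $x$.

\paragraph{Step 3: $\Phi$ is measure preserving.}
The cosets $\langle t\rangle g$ are the vertices of a tree, with edges from $\langle t\rangle g$ to $\langle t\rangle s_ig$. Attach to $\langle t\rangle g$ the $\sigma$-algebra generated by $x\mapsto\rho(g\star x)$, which depends only on the coset. Each variable \eqref{eq.coset} has the product distribution on $Y^\Z$, so it suffices to show that these $\sigma$-algebras are independent. We apply Lemma \ref{lem.tree}. Since $\star$ preserves the measure, we need only consider the edge from $\langle t\rangle$ to $\langle t\rangle s_i$. So we must show that the two families
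\begin{equation}\label{eq.families}
\{\rho(g\star x)\mid g\text{ ends with }s_i\}\qquad\text{and}\qquad\{\rho(g\star x)\mid g\text{ does not end with }s_i\}
\end{equation}
are independent of each other, for a random $x\in W$.

Put $y=\alpha_i(x)$. The law of $y$ is the product measure conditioned on $c(y_e)=i$, so its coordinates are independent. Let $P\subset\F_2$ be the set of reduced words that end with $b$. We show that the first family is a function of $y|_P$ and the second a function of $y|_{P^c}$. This rests on two observations.
\begin{enumerate}
\item[(i)] \emph{The line of $g\star x$ lies in $P\cdot y$ if $g$ ends with $s_i$, and in $P^c\cdot y$ otherwise.} Indeed, the edges $x\to s_i\star x$ and $y\to b\cdot y$ correspond under Step 1, so they cut the set of lines into the same two parts.
\item[(ii)] \emph{The value $\rho(h\cdot y)$ depends only on $y|_P$ if $h\in P$, and only on $y|_{P^c}$ if $h\notin P$.} Indeed, it consists of the $y_{a^nh}$ and the $c(y_{b^{-1}a^nh})$. All these indices are on the same side as $h$, except when $a^nh=b$. The exceptional entry is the constant $c(y_e)=i$.
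\end{enumerate}
Suppose that $g$ ends with $s_i$. We get from $b\cdot y$ to $g\star x$ by applying $\beta_i^{-1}$ and then the remaining letters of $g$. This is a fixed sequence of slides and multiplications by $b^{\pm1}$. By (i), applied to the terminal subwords of $g$, every point visited is of the form $h\cdot y$ with $h\in P$. By (ii), the amount of a slide at such a point is determined by $h$ and $y|_P$. Starting from $h=b$, we see that each successive $h$ is a Borel function of $y|_P$. By (ii) again, so is $\rho(g\star x)$.

If $g$ does not end with $s_i$, we start from $y$ and apply $\alpha_i^{-1}$ followed by the letters of $g$. Now all points visited lie in $P^c\cdot y$, and the same reasoning shows that $\rho(g\star x)$ is a Borel function of $y|_{P^c}$. So the families \eqref{eq.families} are independent.\qed

\section{Factors of Bernoulli actions of free products}

Theorem \ref{thm.B} follows from two lemmas and, as in \cite{MRV13}, from two theorems of Ornstein and Weiss about countably infinite amenable groups. These theorems account for the case $n=1$.
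\begin{enumerate}
\item[(F4)] Every nontrivial factor of a Bernoulli action of such a group is isomorphic to a Bernoulli action \cite{OW87}.
\item[(F5)] All free ergodic p.m.p.\ actions of all such groups are orbit equivalent \cite{OW80}.
\end{enumerate}
For a countable set $I$, write $Q(I)=K^I/K$, equipped with the image of the Haar measure.

\begin{lemma}\label{lem.quotient}
Let $C$ run through all cosets $\Lambda_ig$ in $\Gamma=\Lambda_1*\dots*\Lambda_n$. The restriction map $R:Q(\Gamma)\to\prod_CQ(C)$ is an isomorphism of probability spaces.
\end{lemma}

\begin{lemma}[Bowen \cite{Bo11a}]\label{lem.swap}
Let $\Lambda,\Lambda'$ be countably infinite amenable groups and let $H$ be a countable group. Every Bernoulli action of $\Lambda*H$ is orbit equivalent to every Bernoulli action of $\Lambda'*H$.
\end{lemma}

\subsection*{Proof of Theorem \ref{thm.B}}

By (F4), there are $\Lambda_i$-equivariant isomorphisms $\varphi_i:Q(\Lambda_i)\to Y_i^{\Lambda_i}$. When $\Lambda_i=\Z$, we can take $Y_i=K$ and $\varphi_i(x)_j=x_j^{-1}x_{j+1}$, since these increments are independent, are Haar distributed and determine the class of $x$. Let $\rho_i:Q(\Gamma)\to Q(\Lambda_i)$ be the restriction map, and define the $\Gamma$-equivariant map
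$$\Phi:Q(\Gamma)\to(Y_1\times\dots\times Y_n)^\Gamma,\qquad\Phi(x)_g=\bigl(\varphi_i(\rho_i(g\cdot x))_e\bigr)_{i=1}^n .$$
The $i$-th component of $\Phi(x)$, restricted to $\Lambda_ig$, is $\varphi_i(\rho_i(g\cdot x))$. So, after choosing coset representatives, $\Phi$ is $R$ followed by a product of copies of the $\varphi_i$. By Lemma \ref{lem.quotient} it is an isomorphism. Finally, Lemma \ref{lem.swap} lets us replace the $\Lambda_i$ by $\Z$ one after the other, and shows that our action is orbit equivalent to $\F_n\actson[0,1]^{\F_n}$.\qed

\subsection*{Proof of Lemma \ref{lem.quotient}}

Join each $g\in\Gamma$ to the $n$ cosets that contain it. The resulting bipartite graph is a tree. Given a class in each $Q(C)$, set $x_e=1$ and move outwards from $e$. Each coset $C$ is entered through a single point, whose value selects a unique representative of the given class, and this defines $x$ at the other points of $C$. So $R$ is a continuous bijection.

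The compact group $K^\Gamma$ acts on both sides by coordinatewise right translation. These actions preserve the measures, and $R$ intertwines them. They are transitive, because the action on $Q(\Gamma)$ is. A transitive continuous action of a compact group has only one invariant probability measure, so $R$ is measure preserving.\qed

\subsection*{Proof of Lemma \ref{lem.swap}}

We follow the three steps of Section \ref{sec.soe}. Put $G=\Lambda*H$ and $G'=\Lambda'*H$, and let $Y,Y'$ be the base spaces. Let $\rho:Y^G\to Y^\Lambda$ be the restriction map. By (F5), there is an orbit equivalence $\varphi:Y^\Lambda\to(Y')^{\Lambda'}$. For $\lambda'\in\Lambda'$, put $\lambda'\star x=\lambda\cdot x$, where $\lambda\in\Lambda$ is the unique element with $\varphi(\lambda\cdot\rho(x))=\lambda'\cdot\varphi(\rho(x))$. This is a free p.m.p.\ action of $\Lambda'$ with the same orbits as $\Lambda$. Extend it to $G'$ by letting $H$ act as before, and define the equivariant map
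$$\Phi:Y^G\to(Y')^{G'},\qquad\Phi(x)_g=\varphi\bigl(\rho(g\star x)\bigr)_e .$$
The restriction of $\Phi(x)$ to $\Lambda'g$ is $\varphi(\rho(g\star x))$.

\emph{Orbits.} View each point of $G\cdot x$ as an edge joining its $\Lambda$-orbit to its $H$-orbit. This graph is a tree, and it does not change when $\Lambda$ is replaced by $\Lambda'$. Since $\Lambda'$ and $H$ act freely, reduced words of $G'$ trace paths without backtracking. So $G'$ acts freely and transitively on $G\cdot x$. This identifies our tree with the tree $T$ whose edges are the $g\in G'$, with endpoints $\Lambda'g$ and $Hg$.

\emph{Injectivity.} The point $\Phi(x)$ determines every $\rho(g\star x)$. Letter by letter, it then determines the elements $\omega(g,x)\in G$ given by $g\star x=\omega(g,x)\cdot x$. These run through $G$, and $x_{\omega(g,x)}=\rho(g\star x)_e$.

\emph{The measure.} In $T$, attach to $\Lambda'g$ the $\sigma$-algebra generated by $x\mapsto\rho(g\star x)$, and to $Hg$ the trivial $\sigma$-algebra. By invariance, it suffices to check the hypothesis of Lemma \ref{lem.tree} at the edge $e$. Let $P\subset G$ and $P'\subset G'$ be the sets of reduced words that end with a letter of $H\setminus\{e\}$. The edge $e$ separates the vertices $\Lambda'g$ with $g\in P'$ from those with $g\notin P'$. The identification of the trees shows that $g\star x\in P\cdot x$ exactly when $g\in P'$. Since $\Lambda P=P$, the value $\rho(h\cdot x)$ depends only on $x|_P$ if $h\in P$, and only on $x|_{P^c}$ otherwise. Now apply the letters of $g$ one at a time. A letter of $H$ acts by itself, and a letter of $\Lambda'$ acts by an element of $\Lambda$ determined by the value of $\rho$ at the current point. So $\rho(g\star x)$ is a function of $x|_P$ if $g\in P'$, and of $x|_{P^c}$ otherwise. By Lemma \ref{lem.tree}, $\Phi$ is measure preserving, and by (F3) it is an isomorphism.\qed

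\end{document}
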